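\documentclass[a4paper,11pt,oneside,reqno]{amsbook}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\FV}{\mathfrak{V}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\Fp}{\mathfrak{p}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\wD}{\widetilde{\Delta}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{reminder}{Reminder}
\newtheorem*{assumption}{Assumption}
\numberwithin{equation}{chapter}

\begin{document}
\title{Uniqueness of generators of Dirichlet forms on graphs}
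\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\frontmatter
\tableofcontents

\chapter*{Preface}
On an infinite graph, the differential expression and the vertex conditions need not determine the Laplacian, since boundary conditions at infinity may be required. Haeseler \cite{H} studies this problem for graph Dirichlet forms, which combine diffusion along the edges with jumps and killing at the vertices. His reduction to a discrete graph has the following outcome. If all rays have infinite volume, then for $1\le p<\infty$ the $L^p$ generator has the maximal domain and satisfies a Krein resolvent formula, and the Laplacian is essentially self-adjoint \cite[Theorems 3.45, 3.48, 3.50]{H}. For a pure diffusion, completeness also gives essential self-adjointness \cite[Theorem 3.49]{H}. We refer to maximality of the domain as \emph{$L^p$-uniqueness}.

These two hypotheses, infinite volume of rays \cite{KL} and completeness \cite{HKMW,HK}, are still the basic geometric criteria. See \cite{EKMN,KN} for metric graphs and \cite{S,KLS,BKSW} for discrete graphs. Completeness is used there together with local finiteness or a bound for the degree on balls. For incomplete graphs there are results with a confining potential \cite{CTT}, and a boundary of Minkowski codimension greater than two is known to give regularity of the form \cite{HKMW}, which is weaker than essential self-adjointness. This leads to the first of three guiding questions.
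\begin{itemize}
\item[(A)] How small must the boundary of a graph be to force $L^p$-uniqueness?
\end{itemize}
Let $V(r)$ be the volume of the set of vertices from which some ray has intrinsic length less than $r$. Our main result, Theorem~\ref{t:main}, gives $L^p$-uniqueness for $1<p<\infty$ whenever
\[\int_0^1\frac{r^{2p-1}}{V(r)^{p-1}}\,dr=\infty .\]
Jumps and killing are arbitrary, the test may be applied to countably many pieces of the graph separately, and rays of infinite volume may be ignored. The test is sharp, in the sense that every increasing function with a convergent integral bounds the volume of a counterexample. For $p=2$, the bound $V(r)\le Cr^4\log(1/r)$ near $0$ is sufficient, and $V(r)\le Cr^4\log^{1+\varepsilon}(1/r)$ is not.
\begin{itemize}
\item[(B)] What is the best criterion that looks at one ray at a time?
\end{itemize}
For $1<p<\infty$ it is that each ray has infinite volume \emph{or} infinite length. For $p=1$ it is that each ray has infinite volume or satisfies
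\[\int\frac{r\,dr}{\log(2+1/v(r))}=\infty,\]
where $r$ is arc length and $v(r)$ is the volume of the ray beyond $r$. For $p=\infty$ no condition on the length and weight along a ray suffices.
\begin{itemize}
\item[(C)] Is there a geometric condition which is necessary and sufficient?
\end{itemize}
For a single operator there is none that is invariant under bi-Lipschitz changes of the lengths, even on trees (Theorem~\ref{t:unstable}). For the family of all semibounded vertex perturbations there is one. They are all essentially self-adjoint if and only if the graph is complete in a suitable weak sense (Theorems~\ref{t:gpw} and~\ref{t:gpwmetric}). This is a converse to the Glazman--Povzner--Wienholtz theorem on graphs \cite{KMN}.

\medskip
Chapter 1 fixes the setting and extends the resolvent formula to all $p$, with no hypothesis on the rays. Chapter 2 proves Liouville theorems on discrete graphs by following the current of a subharmonic function along a random ray. The combination of such random paths with Hardy inequalities is taken from Gu, Hao, Huang and Sun \cite{GHHS1,GHHS2}. Chapter 3 answers (A) and (B), and Chapter 4 treats (C). Each chapter ends with notes on earlier work.

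\begin{remark}
The letters $c,C$ stand for positive constants whose values are unimportant, and $A\asymp B$ means $cB\le A\le CB$. We put $1/0=\infty$ and $1/\infty=0$. Functions are real-valued, except where Hermitian matrices occur.
\end{remark}

\mainmatter
\chapter{Foundations}
We recall graph Dirichlet forms and their discretization from \cite{H}. Theorem~\ref{t:krein} then turns $L^p$-uniqueness into a question on a discrete graph.

\section{Discrete graphs and graph Dirichlet forms}
\begin{reminder}
Let $\FV$ be countable and $m:\FV\to(0,\infty)$. A \emph{graph over} $(\FV,m)$ is a symmetric function $b:\FV\times\FV\to[0,\infty)$ with zero diagonal and $\sum_yb(x,y)<\infty$ for all $x$. It is locally finite if each $b(x,\cdot)$ has finite support. Let $\CF_b$ consist of all $U$ with $\sum_yb(x,y)|U(y)|<\infty$ for all $x$, and put
\[\triangle_bU(x)=\sum_yb(x,y)(U(x)-U(y)),\qquad \CQ_b(U)=\frac12\sum_{x,y}b(x,y)(U(x)-U(y))^2 .\]
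A function $U\in\CF_b$ is \emph{subharmonic} if $\triangle_bU\le0$. By the triangle inequality, for any function $q>0$,
\begin{equation}\label{e:kato}
\triangle_bU+qU=0\quad\Longrightarrow\quad \triangle_b|U|\le-q|U| .
\end{equation}
We write $\CC_c(\FV)$ for the functions of finite support and $\delta_x$ for the indicator function of $x$.
\end{reminder}

Let $\FX$ be a locally finite metric graph with countable vertex set $\FV$ and without loops, multiple edges or isolated vertices. It need not be connected. We use the intrinsic representation of \cite{H}, in which an edge $e$ has a length $l(e)$ and a weight $\omega(e)>0$. The measure with density $\omega(e)$ on $e$ is also called $\omega$, and $L^p=L^p(\FX,\omega)$.

\begin{assumption}
As in \cite{H}, we have $l(e)\le1$ for all edges. This can be arranged by subdividing them.
\end{assumption}

Let the jump weight $j$ be a graph on $\FV$, not necessarily locally finite, and let $k:\FV\to[0,\infty)$. The \emph{graph Dirichlet form} is
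\[\CS(u)=\int_\FX|u'|^2\,d\omega+\CQ_j(u)+\sum_xk(x)u(x)^2 .\]
Its domain $\CD(\CS)$ consists of the continuous, edgewise absolutely continuous $u\in L^2$ with $\CS(u)<\infty$. Its restriction to the closure of the compactly supported elements is $\CS_o$, and $\CS$ is \emph{regular} if $\CS=\CS_o$.

The \emph{weak Laplacian} is $\wD u=-u''$, compare \cite[Theorem 3.6]{H}. It is defined on the continuous functions which are edgewise in $W^{2,1}$, whose restriction to $\FV$ is in $\CF_j$, and which satisfy
\[\partial_nu(x):=\sum_{e\sim x}\omega(e)u_e'(0)=\triangle_ju(x)+k(x)u(x),\qquad x\in\FV .\]
Here the edges at $x$ are parametrized starting from $x$. Let $\Delta_p^{\max}$ be the restriction of $\wD$ to those $u\in L^p$ with $\wD u\in L^p$. The resolvents of $\CS$ and $\CS_o$ extend by monotone limits from $L^2\cap L^p$ to $L^p$, $1\le p\le\infty$. We denote their generators by $\Delta_p$ and $\Delta_{p,o}$.

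\begin{definition}
The form $\CS$ is \emph{$L^p$-unique} if $\Delta_p=\Delta_p^{\max}$.
\end{definition}

\section{The resolvent formula}
For $\alpha>0$ put
\begin{align*}
b_0(x,y)&=\frac{\omega(e)}{l(e)}+j(x,y),& M(x)&=\sum_{e\sim x}\omega(e)l(e),\\
b_\alpha(x,y)&=\frac{\sqrt\alpha\,\omega(e)}{\sinh(\sqrt\alpha\,l(e))}+j(x,y),& M_\alpha(x)&=\sum_{e\sim x}\sqrt\alpha\,\omega(e)\tanh\frac{\sqrt\alpha\,l(e)}2 .
\end{align*}
On the left $e=(x,y)$, and the first summand is omitted if there is no such edge. Since $l\le1$, we have $cb_0\le b_\alpha\le b_0$ and $M_\alpha\asymp M$, with constants depending on $\alpha$.

Let $H_\alpha U$ solve $u''=\alpha u$ on each edge with vertex values $U$. Let $G_\alpha f$ solve $-u''+\alpha u=f$ on each edge with vertex values zero. Integration by parts gives $\partial_nG_\alpha f(x)=\int fH_\alpha\delta_x\,d\omega$. Inserting $u=G_\alpha f+H_\alpha U$ into the vertex conditions shows that $(\wD+\alpha)u=f$ is equivalent to
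\begin{equation}\label{e:disc}
u=G_\alpha f+H_\alpha U,\qquad U\in\CF_{b_\alpha},\qquad \triangle_{b_\alpha}U+(k+M_\alpha)U=\partial_nG_\alpha f ,
\end{equation}
see \cite[Theorem 3.18]{H}. Let $\CW=\{u\in\CD(\CS)\mid u|_\FV=0\}$, and let $q_\alpha(U)=\CQ_{b_\alpha}(U)+\sum_xk(x)U(x)^2$ on its maximal domain in $\ell^2(\FV,M_\alpha)$. By \cite[Theorems 3.28, 3.29]{H} we have $\CD(\CS)=\CW\oplus H_\alpha\CD(q_\alpha)$, and for $u=u_0+H_\alpha U$ with $u_0\in\CW$,
\begin{equation}\label{e:orth}
\CS(u)+\alpha\|u\|_2^2=\CS(u_0)+\alpha\|u_0\|_2^2+q_\alpha(U)+\sum_xM_\alpha(x)U(x)^2 .
\end{equation}
Both formulas come from computations on single edges. Therefore \eqref{e:disc}, and \eqref{e:orth} for compactly supported $u$, also hold when $k$ takes negative values.

\begin{lemma}\label{l:norm}
For $\alpha>0$ and $1\le p\le\infty$ we have $\|H_\alpha U\|_{L^p}\asymp\|U\|_{\ell^p(\FV,M)}$ for all functions $U$.
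\end{lemma}
\begin{proof}
Rescale an edge $e=(x,y)$ to $[0,1]$. The equation becomes $u''=s^2u$ with $0\le s\le\sqrt\alpha$. The $L^p(0,1)$ norm of $u$ is a positive continuous function of $(s,u(0),u(1))$ on the compact set where $|u(0)|\vee|u(1)|=1$. Hence $\|H_\alpha U\|_{L^p(e)}\asymp(\omega(e)l(e))^{1/p}(|U(x)|\vee|U(y)|)$, uniformly in $e$. Now take the $\ell^p$ norm over the edges.
\end{proof}

\begin{theorem}\label{t:krein}
Let $1\le p\le\infty$ and $\alpha>0$. Let $\CR_\alpha$ be the resolvent of $q_\alpha$ with parameter $1$, acting on $\ell^p(\FV,M_\alpha)$. Then
\[(\Delta_p+\alpha)^{-1}=G_\alpha+H_\alpha\CR_\alpha M_\alpha^{-1}\partial_nG_\alpha\qquad\text{on }L^p .\]
The same holds for $\Delta_{p,o}$ if $q_\alpha$ is restricted to the closure of $\CC_c(\FV)$. Moreover, the following are equivalent, and they imply that $\CS$ is regular.
\begin{itemize}
\item[(i)] $\CS$ is $L^p$-unique.
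\item[(ii)] $\Delta_{p,o}=\Delta_p^{\max}$.
\item[(iii)] $\wD u+u=0$ has no nonzero solution in $L^p$.
\item[(iv)] $\triangle_{b_1}U+(k+M_1)U=0$ has no nonzero solution in $\ell^p(\FV,M)$.
\end{itemize}
\end{theorem}
\begin{proof}
The function $H_\alpha\delta_x$ has values in $[0,1]$ and is supported on the edges at $x$. So $M_\alpha^{-1}\partial_nG_\alpha:L^p\to\ell^p$ is bounded by H\"older's inequality.

Let $f\in L^2$ and write $(\Delta_2+\alpha)^{-1}f=u_0+H_\alpha U$. Testing the resolvent equation with $\CW$ gives $u_0=G_\alpha f$. Testing it with $H_\alpha\Phi$ and using \eqref{e:orth} gives $U=\CR_\alpha M_\alpha^{-1}\partial_nG_\alpha f$. The choice $\Phi=\delta_x$ gives \eqref{e:disc}. The compactly supported functions are dense in $\CW$, and $H_\alpha U$ has compact support exactly when $U\in\CC_c(\FV)$. Hence the same argument applies to $\CS_o$.

For $0\le f\in L^p$ choose $0\le f_i\uparrow f$ in $L^2\cap L^p$. All operators in the formula preserve positivity and increasing limits, so the formula holds for $f$. The discrete equation for $f_i$ reads
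\[\Bigl(\sum_yb_\alpha(x,y)+k(x)+M_\alpha(x)\Bigr)U_i(x)=\sum_yb_\alpha(x,y)U_i(y)+\partial_nG_\alpha f_i(x).\]
By monotone convergence, the limit $U$ lies in $\CF_{b_\alpha}$ and satisfies \eqref{e:disc}. Linearity gives the same for all $f\in L^p$.

Thus both resolvents are right inverses of $\Delta_p^{\max}+\alpha$. Each generator is therefore a restriction of $\Delta_p^{\max}$, with equality if and only if $\Delta_p^{\max}+1$ is injective. This shows that (i), (ii) and (iii) are equivalent. The equivalence with (iv) follows from \eqref{e:disc} and Lemma~\ref{l:norm}. Under these conditions the two resolvents agree on $L^2\cap L^p$, so $\CS=\CS_o$.
\end{proof}

Let $\Delta_c$ be the restriction of $\Delta_2^{\max}$ to functions of compact support. If $j(x,\cdot)$ has infinite support, the vertex conditions force all these functions to vanish at $x$. We therefore consider $\Delta_c$ only for locally finite $j$.

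\begin{lemma}\label{l:adjoint}
Let $j$ be locally finite and $k:\FV\to\IR$. Then $\Delta_c^*=\Delta_2^{\max}$. Every lower bound of $\Delta_c$ is a lower bound of $\CS$ on the continuous, edgewise $W^{1,2}$ functions of compact support. For $k\ge0$, the operator $\Delta_c$ is essentially self-adjoint if and only if $\CS$ is $L^2$-unique.
\end{lemma}
\begin{proof}
Test functions inside the edges show that $v\in\operatorname{dom}\Delta_c^*$ is edgewise in $W^{2,2}$ with $\Delta_c^*v=-v''$. Given $v$ with $v,v''\in L^2$, the remaining condition is
\[\sum_x\sum_{e\sim x}\omega(e)\bigl(\phi_e'(0)v_e(0)-\phi(x)v_e'(0)\bigr)=0\qquad\text{for all }\phi\in\operatorname{dom}\Delta_c .\]
All finitely supported data $\phi(x)$, $\phi'_e(0)$ which obey the vertex conditions occur. Those with $\phi|_\FV=0$ show that $v$ is continuous. For continuous $v$ the sum equals $\sum_x\phi(x)(\triangle_jv+kv-\partial_nv)(x)$, and $\phi|_\FV\in\CC_c(\FV)$ is arbitrary. This proves the first claim.

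We have $(\Delta_c\phi,\phi)=\CS(\phi)$. On an interval, a $W^{1,2}$ function is a $W^{1,2}$ limit of smooth functions with the same boundary values and with prescribed boundary derivatives. This gives the second claim. The third follows from the first and Theorem~\ref{t:krein}, since then $\Delta_c\ge0$.
\end{proof}

\section*{Notes and remarks}
The formula for $p=2$ is \cite[Theorem 3.47]{H}. Theorem~\ref{t:krein} removes the hypothesis on rays from \cite[Theorem 3.48]{H}, and Lemma~\ref{l:norm} shows that the change of measure for $p>2$ in \cite[Theorem 3.31]{H} is not needed. For $p=2$ and $j=0$, the equivalence of the continuous and the discrete problem is proved in \cite{EKMN,KN}.

\chapter{Subharmonic functions and rays}
In this chapter $b$ is an arbitrary graph over $(\FV,m)$. We introduce the geometric conditions in section 1 and two tools in section 2. They are combined in Theorem~\ref{t:liouville}.

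\section{Thin rays and negligible sets}
A \emph{ray} is a sequence $\Fp=(x_0,x_1,\dots)$ of pairwise distinct vertices with $b(x_n,x_{n+1})>0$. A \emph{length weight} is a symmetric function $\sigma:\FV\times\FV\to[0,\infty)$. It is \emph{adapted} if
\[\sum_yb(x,y)\sigma(x,y)^2\le m(x)\qquad\text{for all }x .\]
For a ray put $r_n=\sum_{i<n}\sigma(x_i,x_{i+1})$. Its length is $|\Fp|=\lim r_n$. Its volume beyond $r$ is $v_\Fp(r)=\sum_{n:\,r_n\ge r}m(x_n)$, and its volume is $v_\Fp(0)$.

\begin{definition}
A ray is \emph{thin} if it has finite volume and finite length. It is \emph{weakly thin} if it has finite volume and
\[\int_0^{|\Fp|}\frac{r\,dr}{\log(2+1/v_\Fp(r))}<\infty .\]
\end{definition}

Every thin ray is weakly thin. For $Y\subset\FV$ let $D_Y(x)$ be the infimum of the lengths of the rays in $Y$ which start at $x$, with $\inf\varnothing=\infty$. Put
\[V_Y(r)=m(\{x\in Y\mid D_Y(x)<r\}).\]
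If $b$ is connected and locally finite and $\sigma>0$ on edges, a ray of finite length converges to the Cauchy boundary of the path metric. Then $V_\FV(r)$ is at most the measure of the $r$-neighborhood of this boundary.

\begin{definition}
Let $1<p<\infty$. The set $Y$ is \emph{$p$-negligible}, respectively \emph{$\infty$-negligible}, if
\[\int_0^1\frac{r^{2p-1}}{V_Y(r)^{p-1}}\,dr=\infty,\qquad\text{respectively}\qquad\int_0^1\frac{r}{V_Y(r)}\,dr=\infty .\]
For $1<p\le\infty$, condition $(N_p)$ holds if there are countably many $p$-negligible sets such that each thin ray eventually stays in one of them.
\end{definition}

Since $V_Y$ is increasing, the upper limit $1$ may be replaced by any positive number. Condition $(N_p)$ holds in particular if $\FV$ is $p$-negligible, or if there is no thin ray.

\section{Random rays and Hardy inequalities}
\begin{lemma}\label{l:ray}
Let $U$ be subharmonic, and let $U(z)<U(o)$ for some $z,o$ with $b(z,o)>0$. Then there are a random ray $(X_n)$ with $X_0=o$ and a constant $C$ such that $U_n:=U(X_n)$ is strictly increasing and
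\[\IE\sum_{n\ge0}\frac{F(X_n,X_{n+1})}{U_{n+1}-U_n}\le C\sum_{x,y}b(x,y)F(x,y)\qquad\text{for all }F\ge0 .\]
\end{lemma}
\begin{proof}
Put $\theta(x,y)=b(x,y)(U(y)-U(x))_+$ and $\theta(x)=\sum_y\theta(x,y)<\infty$. Subharmonicity says that $\sum_y\theta(y,x)\le\theta(x)$. So $\theta(y,x)>0$ implies $\theta(x)>0$, and in particular $\theta(o)>0$. Hence the transition probabilities $\theta(x,y)/\theta(x)$ define a Markov chain $(X_n)$ on $\{\theta>0\}$, which we start at $o$. The function $U$ increases strictly at each step, so the trajectories are rays.

Let $g_n(x)$ be the probability that $x\in\{X_0,\dots,X_n\}$. We claim that $g_n(x)\le\theta(x)/\theta(o)$. This is clear for $x=o$ and for $n=0$. For $x\ne o$, induction gives
\[g_{n+1}(x)=\sum_{y:\,\theta(y)>0}g_n(y)\frac{\theta(y,x)}{\theta(y)}\le\frac1{\theta(o)}\sum_y\theta(y,x)\le\frac{\theta(x)}{\theta(o)} .\]
Thus the chain makes the step from $x$ to $y$ with probability at most $\theta(x,y)/\theta(o)$. The assertion follows with $C=1/\theta(o)$.
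\end{proof}

\begin{lemma}\label{l:hardy}
Let $0<a\le\infty$ and let $w:(0,a)\to(0,\infty)$ be measurable. Put $W(r)=\int_0^rw$ and $R(r)=\int_r^a1/w$, and assume $R(r)<\infty$ for $r>0$. Then, for $1<p<\infty$,
\[\int_0^a\frac{r\,dr}{W(r)}\le2\int_0^a\frac{dr}{w(r)},\qquad\int_0^a\frac{r^{2p-1}}{W(r)^{p-1}}\,dr\le C_p\int_0^awR^p\,dr .\]
\end{lemma}
\begin{proof}
By Cauchy--Schwarz, $(r^2/2)^2\le W(r)\int_0^rt^2w(t)^{-1}dt$. Hence $r/W(r)\le4r^{-3}\int_0^rt^2w(t)^{-1}dt$, and integration gives the first inequality.

For the second, Cauchy--Schwarz on $(r/2,r)$ gives $R(r/2)\ge r^2/(4W(r))$. On $(r/4,r/2)$ it gives, since $R'=-1/w$,
\[\frac{r^2}{16}\le\int_{r/4}^{r/2}\frac{R^{-p}}{w}\int_{r/4}^{r/2}wR^p\le\frac{R(r/2)^{1-p}}{p-1}\int_{r/4}^{r/2}wR^p .\]
Thus $r^{2p}W(r)^{1-p}\le C_p\int_{r/4}^{r/2}wR^p$. Now integrate against $dr/r$.
\end{proof}

\section{Liouville theorems}
\begin{theorem}\label{t:liouville}
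Let $\sigma$ be adapted and let $U\ge0$ be subharmonic. In each of the following cases $U$ is constant on the connected components of $b$.
\begin{itemize}
\item[(a)] $U\in\ell^p(\FV,m)$ with $1<p<\infty$, and $(N_p)$ holds.
\item[(b)] $U\in\ell^1(\FV,m)$ is bounded, and $(N_\infty)$ holds.
\item[(c)] $U\in\ell^1(\FV,m)$, and no ray with $\sigma(x_n,x_{n+1})\to0$ is weakly thin.
\end{itemize}
\end{theorem}
\begin{proof}
Suppose not. Then Lemma~\ref{l:ray} provides a random ray with $U_0>0$. Write $\sigma_n=\sigma(X_n,X_{n+1})$ and $d_n=U_{n+1}-U_n$. Since $\sigma$ is adapted, the choice $F(x,y)=\sigma(x,y)^2\phi(y)$ gives
\begin{equation}\label{e:key}
\IE\sum_n\frac{\sigma_n^2}{d_n}\,\phi(X_{n+1})\le C\sum_ym(y)\phi(y)\qquad\text{for all }\phi\ge0 .
\end{equation}
Put $p=2$ in case (b) and $p=1$ in case (c), so that always $U\in\ell^p$. The ray has finite volume because $U\ge U_0$ on it. By \eqref{e:key} with $\phi=U^p$,
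\[A:=\sum_n\frac{\sigma_n^2}{d_n}\,U_{n+1}^p\qquad\text{satisfies}\qquad\IE A<\infty .\]

\emph{Cases (a) and (b).} We have $\sum_nd_nU_{n+1}^{-p}\le\int_{U_0}^\infty t^{-p}dt<\infty$. By Cauchy--Schwarz, $\sum_n\sigma_n\le C\sqrt A$, so the ray is almost surely thin. Put $\varrho_n=\sum_{i\ge n}\sigma_i$.

Almost surely the ray stays in one of the countably many negligible sets $Y$ from some index $N$ on. Then $\varrho_N>0$, since otherwise $V_Y(r)\ge m(X_N)$ for all $r>0$ and $Y$ would not be negligible. Hence we can fix $Y$, $N$ and $a>0$ such that the event
\[\Omega=\{a\le\varrho_N<\infty,\ X_n\in Y\text{ for all }n\ge N\}\]
has positive probability.

On $\Omega$, the intervals $I_n=[\varrho_{n+1},\varrho_n)\cap(0,a)$ with $n\ge N$ partition $(0,a)$. Put $w=\sigma_n/d_n$ on each nonempty $I_n$, and let $W,R$ be as in Lemma~\ref{l:hardy}. We have $\int_{I_n}w\le\sigma_n^2/d_n$ and $\int_{I_n}1/w\le d_n$. It follows that $R\le U_{n+1}$ on $I_n$, and therefore
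\[\int_0^awR^p\le A,\qquad\int_0^a\frac1w\le\sup U .\]
If $I_n$ meets $(0,r)$, then $D_Y(X_{n+1})\le\varrho_{n+1}<r$. So \eqref{e:key}, applied to the indicator function of $\{x\in Y\mid D_Y(x)<r\}$, yields
\[\IE[W(r)\mid\Omega]\le CV_Y(r),\qquad0<r<a .\]
In case (a), Jensen's inequality for the convex function $t^{1-p}$ and Lemma~\ref{l:hardy} now give
\[\int_0^a\frac{r^{2p-1}}{V_Y(r)^{p-1}}\,dr\le C\,\IE\Bigl[\int_0^a\frac{r^{2p-1}}{W(r)^{p-1}}\,dr\Bigm|\Omega\Bigr]\le C\,\IE[A\mid\Omega]<\infty .\]
In case (b), the function $1/t$ and the first inequality of the lemma give $\int_0^ar\,V_Y(r)^{-1}dr\le C\sup U$. In both cases $Y$ is not negligible, a contradiction.

\emph{Case (c).} Fix a trajectory $\Fp$ with $A<\infty$ and put $\kappa_n=d_n/U_{n+1}$. Then $\kappa_n\le1$ and $\kappa_n\le\log(U_{n+1}/U_n)$. Since $A=\sum_n\sigma_n^2/\kappa_n$, we have $\sigma_n\to0$. Put $w=\kappa_n/\sigma_n$ on each nonempty interval $(r_n,r_{n+1}]$, so that $\int_0^{|\Fp|}1/w=A$. For $r$ in this interval,
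\[W(r)\le\log\frac{U_{n+1}}{U_0},\qquad v_\Fp(r)=\sum_{i>n}m(X_i)\le\frac{\|U\|_1}{U_{n+1}} .\]
Thus $W(r)\le C\log(2+1/v_\Fp(r))$. By the first inequality of Lemma~\ref{l:hardy}, $\Fp$ is weakly thin, a contradiction.
\end{proof}

Case (c) has a consequence for the Feller property. This is the invariance of the space $\CC_o(\FV)$ of functions vanishing at infinity under the semigroup of the closure of $\CQ_b|_{\CC_c(\FV)}$ in $\ell^2(\FV,m)$.

\begin{coro}\label{c:feller}
Let $d$ be an adapted pseudo metric and $o\in\FV$. Assume that $m(x)\ge\exp(-f(d(o,x)))$ for all $x$, where $f\ge1$ is increasing and $\int_1^\infty r\,dr/f(r)=\infty$. Then every nonnegative subharmonic function in $\ell^1(\FV,m)$ is constant on connected components. If, in addition, $b$ is locally finite or the balls of $d$ are finite, then the graph has the Feller property.
\end{coro}
\begin{proof}
Take $\sigma=d$. On a ray of finite length, $m$ is bounded below, so the volume is infinite. On a ray of infinite length with bounded steps, $v_\Fp(r)\ge\exp(-f(r+C))$. Neither kind is weakly thin, and the first claim follows.

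We have $b(x,y)d(x,y)^2\le m(y)$. So under either additional assumption, $T=m^{-1}\triangle_b+\alpha$ maps $\CC_c(\FV)$ into $\CC_o(\FV)$ for $\alpha>0$. If $U\in\ell^1(\FV,m)=\CC_o(\FV)^*$ annihilates $T\CC_c(\FV)$, then $U\in\CF_b$ and $TU=0$. By \eqref{e:kato} and the first claim, $U=0$. Hence $T\CC_c(\FV)$ is dense in $\CC_o(\FV)$. The resolvent maps $T\CC_c(\FV)$ onto $\CC_c(\FV)$ and has norm at most $1/\alpha$ on $\ell^\infty$. So it maps $\CC_o(\FV)$ into itself with dense range, and the Hille--Yosida theorem finishes the proof.
\end{proof}

\section*{Notes and remarks}
Turning an acyclic flow into a random path is classical, see \cite[Chapter 3]{LP}. Gu, Hao, Huang and Sun apply Hardy inequalities along the paths of the current of a Green function on a finite set. In this way they obtain sharp criteria at large radii for Lane--Emden inequalities \cite{GHHS1} and stochastic completeness \cite{GHHS2} on locally finite graphs. Counterparts of \eqref{e:key}, of the first inequality in Lemma~\ref{l:hardy} and of the use of Jensen's inequality appear in \cite{GHHS2}. Here the method is applied to a subharmonic function on the whole graph, and to small distances from the boundary.

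On manifolds, removable sets for self-adjointness and $L^p$-Liouville properties are studied in \cite{Ma,PVV,BLV}. The critical Minkowski codimension $2p/(p-1)$ appears in \cite{PVV}. The integral defining weakly thin rays has the form of Grigor'yan's test \cite{Gr}, with decay of volume in place of growth. Corollary~\ref{c:feller} improves \cite[Theorem 3.9]{HMW}, which requires finite jump size and a function $f$ of order $r\log r$. We may take $f(r)=1+r^2\log(2+r)$.

\chapter{The $L^p$ generators}
We return to a graph Dirichlet form $\CS$. Section 1 contains the main theorem. In section 2 we show that its conditions are sharp already for pure diffusions.

\section{Uniqueness}
Rays, volumes and adapted length weights now refer to the graph $b_0$ over $(\FV,M)$. Thus a ray may use jumps as well as edges. If $j=0$, then $\sigma=l$ is adapted, and $v_\Fp(r)$ is at least the $\omega$-measure of the part of $\Fp$ beyond arc length $r$.

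\begin{theorem}\label{t:main}
Let $\CS$ be a graph Dirichlet form and $\sigma$ an adapted length weight.
\begin{itemize}
\item[(a)] If $1<p<\infty$ and $(N_p)$ holds, then $\CS$ is regular and
\[\operatorname{dom}\Delta_p=\{u\in\operatorname{dom}\wD\mid u\in L^p,\ \wD u\in L^p\}.\]
In particular, this holds for all $1<p<\infty$ if each ray has infinite volume or infinite length.
\item[(b)] If $(N_2)$ holds and $j$ is locally finite, then $\Delta_c$ is essentially self-adjoint.
\item[(c)] If $(N_\infty)$ holds, then $\CS$ is regular.
\item[(d)] If no ray is weakly thin, then $\CS$ is $L^p$-unique for all $1\le p<\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
The graph $b_1\le b_0$ has the same rays as $b_0$, and $\sigma$ is adapted to it. Let $U\in\ell^p(\FV,M)$ solve $\triangle_{b_1}U+(k+M_1)U=0$. Then $|U|$ is subharmonic by \eqref{e:kato}. Under the hypothesis of (a) or (d), Theorem~\ref{t:liouville} gives $\triangle_{b_1}|U|=0$, and so $U=0$ by \eqref{e:kato}. Now Theorem~\ref{t:krein} yields (a) and (d), and Lemma~\ref{l:adjoint} yields (b).

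For (c), let $f\in L^1\cap L^\infty$. The function $(\Delta_2+1)^{-1}f-(\Delta_{2,o}+1)^{-1}f$ lies in $L^1\cap L^\infty$ and equals $H_1U$ for a solution $U$ as above. By Lemma~\ref{l:norm} and Theorem~\ref{t:liouville}(b) it vanishes. Hence $\CS=\CS_o$.
\end{proof}

\section{Optimality}
In this section $j=0$, $k=0$ and $\sigma=l$. A \emph{half-line} is a metric graph $[0,a)$, $a\le\infty$, with vertices increasing from $0$ to $a$ and with a weight $\omega$.

\begin{definition}
A \emph{necklace} over a half-line is obtained by inserting finitely many vertices into each edge and then replacing each edge by some number $g\ge1$ of parallel copies, depending on the edge. The copies keep their length and weight, and their midpoints are made vertices. The function $\eta=g\omega$ on $[0,a)$ is the \emph{total weight}.
\end{definition}

Each ray in a necklace is eventually a copy of a final segment of the half-line. So a condition on the length and weight at the far end of each ray cannot distinguish between the necklaces over one half-line.

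\begin{lemma}\label{l:ode}
Consider a necklace with total weight $\eta$, or a half-line with $\eta=\omega$. Put $s(t)=1+\int_0^t1/\eta$. If $1\le p<\infty$ and $\int_0^a\eta s^p<\infty$, then $\CS$ is not $L^p$-unique. If $\eta$ and $1/\eta$ are integrable, then $\CS$ is not regular.
\end{lemma}
\begin{proof}
Let $u$ solve $(\eta u')'=\eta u$ with $u(0)=1$ and $u'(0)=0$. It is increasing, and its lift to the graph solves $\wD u+u=0$. We have
\[u(t)=1+\int_0^t(s(t)-s(r))\eta(r)u(r)\,dr\le s(t)\Bigl(1+\int_0^t\eta u\Bigr).\]
In both cases $\eta s$ is integrable, so Gronwall's lemma for $u/s$ gives $u\le Cs$. In the first case the lift is in $L^p$. In the second case $u$ and $\eta u'$ are bounded, so the lift is in $\CD(\CS)$. It is orthogonal to $\CD(\CS_o)$ in the form inner product, and hence $\CS\ne\CS_o$.
\end{proof}

The next theorem completes the answer to (A).

\begin{theorem}\label{t:sharpvolume}
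Let $V:(0,1]\to(0,\infty)$ be increasing and $1<p<\infty$. If $\int_0^1r^{2p-1}V(r)^{1-p}dr<\infty$, there is a half-line with $V_\FV\le V$ on $(0,1]$ which is not $L^p$-unique. If $\int_0^1r\,V(r)^{-1}dr<\infty$, there is one with $V_\FV\le V$ which is not regular.
\end{theorem}
\begin{proof}
The function $Z(r)=V(r/2)/2$ satisfies the same integrability condition as $V$. We parametrize the half-line by the distance $r\in(0,1]$ from its open end and place the vertices at $2^{-n}$, $n\ge0$. Put
\[\omega(r)=\inf\{Z(t)/t\mid2^{-n-1}\le t\le1\}\qquad\text{for }2^{-n-1}<r\le2^{-n}.\]
Then $\omega$ is positive and increasing, and $\int_0^r\omega\le r\omega(r)\le Z(r)$. Consequently $V_\FV(r)\le2Z(2r\wedge1)\le V(r)$.

For $\beta>0$, monotonicity gives $(t/Z(t))^\beta\le C\int_{t/2}^t\tau^{\beta-1}Z(\tau)^{-\beta}d\tau$, and so
\[\omega(r)^{-\beta}\le C\int_{r/4}^1\tau^{\beta-1}Z(\tau)^{-\beta}\,d\tau .\]
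With $\beta=1$ we get $\int_0^11/\omega\le C\int_0^1\tau Z(\tau)^{-1}d\tau$, and Lemma~\ref{l:ode} gives the second claim. For the first we use the monotonicity of $\omega$, Hardy's inequality $\int_0^1(\int_r^1h)^pdr\le p^p\int_0^1(rh)^pdr$, and $\beta=p-1$:
\begin{align*}
\int_0^1\omega(r)\Bigl(\int_r^1\frac1\omega\Bigr)^pdr&\le\int_0^1\Bigl(\int_r^1\omega^{\frac1p-1}\Bigr)^pdr\\
&\le p^p\int_0^1r^p\omega(r)^{1-p}dr\le C\int_0^1\frac{\tau^{2p-1}}{Z(\tau)^{p-1}}\,d\tau<\infty .
\end{align*}
Lemma~\ref{l:ode} applies again.
\end{proof}

We turn to (B).

\begin{theorem}\label{t:sharpray}
Let $[0,a)$ be a half-line and $v(r)=\int_r^a\omega$.
\begin{itemize}
\item[(a)] For $1<p<\infty$, all necklaces over it are $L^p$-unique if and only if $v(0)=\infty$ or $a=\infty$. The same condition characterizes regularity of all necklaces.
\item[(b)] All necklaces over it are $L^1$-unique if and only if
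\[v(0)=\infty\qquad\text{or}\qquad\int_0^a\frac{r\,dr}{\log(2+1/v(r))}=\infty .\]
\item[(c)] Some necklace over it is not $L^\infty$-unique.
\end{itemize}
\end{theorem}
\begin{proof}
The conditions in (a) and (b) are unaffected by changing an initial segment. So they exclude thin rays and weakly thin rays, respectively, in every necklace. They are sufficient by Theorem~\ref{t:main}.

For the rest, note that for any continuous $\eta_0:[0,a)\to(0,\infty)$ there is a necklace with
\[\eta_0\le\eta\le\omega+2\eta_0 .\]
Indeed, subdivide until $\max\eta_0\le2\min\eta_0$ on each edge, and take $g=\lceil\max\eta_0/\omega\rceil$ there.

(a) If $v(0)$ and $a$ are finite, take $\eta_0=1$. By Lemma~\ref{l:ode} the form is not regular. By Theorem~\ref{t:krein} it is not $L^p$-unique for any $p\in[1,\infty]$.

(b) Suppose the condition fails. By the previous step we may assume $a=\infty$. Put
\[f=\log(2+1/v),\qquad\psi(r)=\int_{r/2}^\infty\frac{dt}{f(t)},\qquad\tau(r)=\int_0^r\frac{dt}{4\psi(t)} .\]
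The function $\psi$ is decreasing and $\int_0^\infty\psi=2\int_0^\infty t\,dt/f(t)<\infty$. Since $f$ is increasing, $\psi(r)\ge r/(2f(r))$, and hence $\tau\le f/2$. Take $\eta_0=4\psi\exp(-\tau)$. Then $1/\eta_0=(\exp\tau)'$, so $s\le\exp\tau$ and
\[\int_0^\infty\eta s\le\int_0^\infty\omega\exp(f/2)+8\int_0^\infty\psi=\int_0^{v(0)}\sqrt{2+1/t}\,dt+8\int_0^\infty\psi<\infty .\]
By Lemma~\ref{l:ode} the form is not $L^1$-unique.

(c) Take $\eta_0(t)=h(t)\exp(t^3)$ with $h\ge\omega$ continuous and increasing, so that $\eta_0\le\eta\le3\eta_0$. The increasing solution $u$ from the proof of Lemma~\ref{l:ode} satisfies
\[\frac{u'(t)}{u(t)}\le\frac1{\eta(t)}\int_0^t\eta\le3\int_0^t\exp(r^3-t^3)\,dr\le\frac{C}{1+t^2}.\]
So $u$ is bounded.
\end{proof}

\section*{Notes and remarks}
The choice $\sigma=0$ in Theorem~\ref{t:main} gives \cite[Theorem 3.45]{H} and, for locally finite $j$, \cite[Theorem 3.50]{H}. The rays in those statements have to be read as we do here, because the path constructed in the proof of \cite[Theorem 3.22]{H} may use jumps. The choice $\sigma=l$ on a complete graph without jumps gives \cite[Theorem 3.49]{H}.

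By \eqref{e:kato}, Theorem~\ref{t:liouville} also shows that $m^{-1}(\triangle_b+k)+1$ is injective on $\ell^p\cap\CF_b$ under the corresponding hypotheses, for any discrete graph and any $k\ge0$. This is the property which \cite{BKSW} identifies with m-accretivity of the maximal Laplacian. Condition $(N_\infty)$ is the integral form of the codimension two condition of \cite{HKMW}.

\chapter{Essential self-adjointness}
This chapter concerns (C). We characterize the graphs on which semiboundedness implies essential self-adjointness, first in the discrete and then in the metric setting. The last section shows why no comparable result holds for a single operator.

\section{The discrete case}
Let $b$ be a graph over $(\FV,m)$ and $\ell^2=\ell^2(\FV,m)$.

\begin{assumption}
We have $\sum_yb(x,y)^2/m(y)<\infty$ for all $x$.
\end{assumption}

This says exactly that $m^{-1}\triangle_b$ maps $\CC_c(\FV)$ into $\ell^2$. It makes $U\mapsto\sum_yb(x,y)U(y)$ a bounded functional on $\ell^2$. Let $B=\{U\in\ell^2\mid U\ge0,\ \|U\|_2\le1\}$. For a length weight $\sigma$ put
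\[\|\sigma\|_*=\sup_{U\in B}\Bigl(\sum_{x,y}b(x,y)\sigma(x,y)^2U(x)U(y)\Bigr)^{1/2}.\]
This quantity is countably subadditive, and it is at most $1$ if $\sigma$ is adapted.

\begin{definition}
The graph is \emph{weakly complete} if there is a length weight with $\|\sigma\|_*<\infty$ for which all rays have infinite length.
\end{definition}

This asks less than the existence of an adapted weight with the same property. Consider the path $2,3,4,\dots$ with $b=1$ on its edges, $m(2n)=1$ and $m(2n+1)=n^{-4}$. On the two edges at $2n+1$ an adapted weight is at most $n^{-2}$, whereas the value $1/n$ still gives $\|\sigma\|_*<\infty$.

We write $|\nabla\chi|(x,y)=|\chi(x)-\chi(y)|$.

\begin{theorem}\label{t:gpw}
The following are equivalent.
\begin{itemize}
\item[(i)] The graph is weakly complete.
\item[(ii)] For each finite $K\subset\FV$ and $\varepsilon>0$ there is a real $\chi\in\CC_c(\FV)$ with $\chi=1$ on $K$ and $\|\,|\nabla\chi|\,\|_*^2\le\varepsilon$.
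\item[(iii)] Let $t$ be any Hermitian matrix with $|t(x,y)|\le b(x,y)$ for $x\ne y$. If $TU(x)=m(x)^{-1}\sum_yt(x,y)U(y)$ is bounded below on $\CC_c(\FV)$, then it is essentially self-adjoint there.
\item[(iv)] For any $q:\FV\to\IR$, if $m^{-1}(\triangle_b+q)$ is nonnegative on $\CC_c(\FV)$, then it is essentially self-adjoint there.
\end{itemize}
\end{theorem}
\begin{proof}
For $0\le U\in\ell^2$, the function $b_U(x,y)=b(x,y)U(x)U(y)$ is a graph. Put $E_U=2\CQ_{b_U}$. We add a fifth statement to the list.
\begin{itemize}
\item[(v)] For all $0\le U\in\ell^2$ and all finite $K$, the infimum of $E_U(\chi)$ over $\chi\in\CC_c(\FV)$ with $\chi=1$ on $K$ is zero.
\end{itemize}
For $T$ as in (iii), $T^*U=0$ means that $U\in\ell^2$ and $\sum_yt(x,y)U(y)=0$ for all $x$. For such $U$ and real $\chi\in\CC_c(\FV)$, expanding the square gives
\begin{equation}\label{e:gs}
(T(\chi U),\chi U)=-\frac12\sum_{x,y}t(x,y)\overline{U(x)}U(y)(\chi(x)-\chi(y))^2 .
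\end{equation}

(i)$\Rightarrow$(v). Suppose the infimum is $\gamma>0$. By truncation it is unchanged if we only require $\chi\ge1$ on $K$. Choose a minimizing sequence $\chi_n$ with values in $[0,1]$ which converges pointwise to some $h$. By the parallelogram identity it is Cauchy for $E_U$, and Fatou's lemma gives $E_U(\chi_n-h)\to0$. Hence $E_U(h)=\gamma\le E_U(h+s\delta_x)$ for all $s>0$ and all $x$. So $-h$ is subharmonic for $b_U$, and it differs at the two ends of some edge of $b_U$. Lemma~\ref{l:ray} with $F=\sigma|\nabla h|$ gives a random ray of expected length at most
\[C\sum_{x,y}b_U(x,y)\sigma(x,y)|\nabla h|(x,y)\le C\|\sigma\|_*\|U\|_2\sqrt\gamma<\infty .\]
Rays of $b_U$ are rays of $b$, so this contradicts (i).

(v)$\Rightarrow$(ii). For $\chi\in\CC_c(\FV)$, the function $U\mapsto E_U(\chi)$ is a finite sum of products of two bounded linear functionals. It is therefore weakly continuous. Since $B$ is weakly compact, there are $\chi_1,\dots,\chi_n\in\CC_c(\FV)$, equal to $1$ on $K$, with $\min_iE_U(\chi_i)<\varepsilon$ for all $U\in B$. Thus
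\[Z=\{z\in\IR^n\mid\text{there is }U\in B\text{ with }z_i\le E_U(\chi_i)\text{ for all }i\}\]
does not meet $(\varepsilon,\infty)^n$. The set $Z$ is convex. Indeed, if $U_1,U_2\in B$ and $0\le s\le1$, then $U=(sU_1^2+(1-s)U_2^2)^{1/2}$ lies in $B$ and
\[U(x)U(y)\ge sU_1(x)U_1(y)+(1-s)U_2(x)U_2(y).\]
Separating the two convex sets, we find $\lambda_i\ge0$ with $\sum_i\lambda_i=1$ and $\sum_i\lambda_iE_U(\chi_i)\le\varepsilon$ for all $U\in B$. By convexity of $E_U$, the function $\chi=\sum_i\lambda_i\chi_i$ satisfies (ii).

(ii)$\Rightarrow$(i). Take finite sets $K_n\uparrow\FV$ and corresponding $\chi_n$ with $\|\,|\nabla\chi_n|\,\|_*\le2^{-n}$. Put $\sigma=\sum_{n\ge1}|\nabla\chi_n|$, which is a finite sum at each pair of vertices. Then $\|\sigma\|_*\le1$. For all large $n$, a given ray starts in $K_n$ and leaves the support of $\chi_n$. Each such $n$ contributes at least $1$ to its length.

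(ii)$\Rightarrow$(iii). After changing the diagonal we may assume $T\ge1$, and we have to show $\ker T^*=\{0\}$. If $T^*U=0$, then \eqref{e:gs} gives $\sum_{x\in K}m(x)|U(x)|^2\le\|\chi U\|_2^2\le\varepsilon\|U\|_2^2$. Since $K$ and $\varepsilon$ are arbitrary, $U=0$.

(iii)$\Rightarrow$(iv). This is a special case.

(iv)$\Rightarrow$(v). Enlarging $U$, we may assume $U>0$. Put $q=-\triangle_bU/U$ and $T=m^{-1}(\triangle_b+q)$. Then $T^*U=0$, and \eqref{e:gs} reads $(T(\chi U),\chi U)=E_U(\chi)/2$. So $T$ is nonnegative and hence essentially self-adjoint. Therefore there are real $\chi_n\in\CC_c(\FV)$ with $\chi_nU\to U$ and $T(\chi_nU)\to0$ in $\ell^2$. It follows that $\chi_n\to1$ pointwise and $E_U(\chi_n)\to0$. The energies still tend to zero if we replace the values on $K$ by $1$.
\end{proof}

\section{The metric case}
We now fix $\FX$ and a locally finite $j$, and let $k$ range over all real functions on $\FV$.

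\begin{theorem}\label{t:gpwmetric}
The graph $b_0$ over $(\FV,M)$ is weakly complete if and only if $\Delta_c$ is essentially self-adjoint for every $k:\FV\to\IR$ for which it is bounded below.
\end{theorem}
\begin{proof}
Since $b_\alpha\asymp b_0$, weak completeness is the same property for all these graphs. Assume that it holds, and choose $\alpha>0$ with $\Delta_c+\alpha\ge1$. Apply Lemma~\ref{l:adjoint}, \eqref{e:orth} and Lemma~\ref{l:norm} to $H_\alpha U$ with $U\in\CC_c(\FV)$. This shows that $T=M^{-1}(\triangle_{b_\alpha}+k+M_\alpha)$ has a positive lower bound. By Theorem~\ref{t:gpw}, $\ker T^*=\{0\}$. By \eqref{e:disc} and Lemma~\ref{l:norm}, $\ker(\Delta_c^*+\alpha)=\{0\}$, so $\Delta_c$ is essentially self-adjoint.

If weak completeness fails, Theorem~\ref{t:gpw} gives $q$ such that $M^{-1}(\triangle_{b_1}+q)$ is nonnegative and $\triangle_{b_1}U+(q+M)U=0$ has a nonzero solution in $\ell^2(\FV,M)$. Put $k=q+M-M_1$. For compactly supported $u=u_0+H_1\Phi$, formula \eqref{e:orth} gives
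\[\CS(u)+\|u\|_2^2\ge\|u_0\|_2^2+\sum_xM(x)\Phi(x)^2\ge c\|u\|_2^2 .\]
Thus $\Delta_c+1$ has a positive lower bound, while $0\ne H_1U\in\ker(\Delta_c^*+1)$. Hence $\Delta_c$ is not essentially self-adjoint.
\end{proof}

If the perturbation may also be placed inside the edges, the condition becomes ordinary completeness. By a subdivision we mean the insertion of finitely many vertices into each edge.

\begin{coro}
Let $\FX$ be connected and $j=0$. Then $\FX$ is complete with respect to the lengths $l$ if and only if, for every subdivision and every real $k$ on its vertices, $\Delta_c$ is essentially self-adjoint whenever it is bounded below.
\end{coro}
\begin{proof}
By \cite[Proposition 1.17]{H}, $\FX$ is complete if and only if all rays have infinite length. In this case $\sigma=l$ shows that every subdivision is weakly complete.

Now let $(x_n)$ be a ray of finite length. Choose $\varepsilon_n>0$ at most half the measure of each edge of the ray at $x_n$. Bisect all edges of the ray, and keep bisecting the pieces adjacent to $x_n$ until their measures lie in $[\varepsilon_n,2\varepsilon_n)$. Cut the other edges at $x_n$ so close to $x_n$ that together they contribute at most $\varepsilon_n$ to $M(x_n)$. Neighboring pieces of one edge of the ray differ in length by a factor of at most two. So for each piece $e=(x,y)$ of the ray we have $M(x),M(y)\le5\omega(e)l(e)$. Testing $\|\sigma\|_*$ with a function supported in $\{x,y\}$ gives
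\[\frac{\omega(e)}{l(e)}\sigma(x,y)^2\le\|\sigma\|_*^2\sqrt{M(x)M(y)},\qquad\text{hence}\qquad\sigma(x,y)\le\sqrt5\,\|\sigma\|_*\,l(e).\]
Thus the ray has finite length whenever $\|\sigma\|_*<\infty$, and this subdivision is not weakly complete.
\end{proof}

\section{Instability}
\begin{theorem}\label{t:unstable}
For every $\varepsilon>0$ there is a tree with $\omega=1$, $j=0$, $k=0$ and with two length functions $l\le\tilde l\le(1+\varepsilon)l$ such that $\Delta_c$ is essentially self-adjoint for $l$ but not for $\tilde l$.
\end{theorem}
\begin{proof}
Let $\beta\ge1/2$. For $n\ge1$, join $x_n$ to $x_{n+1}$ by an edge of length $4^{-n}$, join $x_n$ to $y_n$ by an edge of length $t_n=4^{-n}/\beta$, and attach $64^n$ pendant edges of length $1$ to $y_n$. We show that $\Delta_c$ is essentially self-adjoint for $\beta>7/8$ and is not for $\beta<7/8$. This proves the theorem.

The vertex values of a solution of $\wD u+u=0$ are characterized by
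\[\sum_{z\sim x}\frac{u(z)-u(x)\cosh l(x,z)}{\sinh l(x,z)}=0,\qquad x\in\FV .\]
At the leaves attached to $y_n$ this gives the value $u(y_n)/\cosh1$. At $y_n$ it then gives
\[u(y_n)=\frac{u(x_n)}{\cosh t_n+64^n\tanh(1)\sinh t_n}=O(16^{-n})\,u(x_n).\]
The equations at the $x_n$ determine $u$ from $u(x_1)$, which we take to be $1$. By induction they show that $u(x_n)$ is increasing. For the ratios $\varrho_n=u(x_{n+1})/u(x_n)\ge1$ they read
\[\varrho_n=1+\beta+\frac14\Bigl(1-\frac1{\varrho_{n-1}}\Bigr)+o(1).\]
Without the error term, the right side is a contraction of $[1,\infty)$ with constant $1/4$. So $\varrho_n$ converges to its fixed point $\lambda$, which is strictly increasing in $\beta$ and equals $2$ for $\beta=7/8$.

We have $M(x_n)\asymp4^{-n}$. The vertex $y_n$ and its leaves contribute $O(4^{-n})u(x_n)^2$ to $\sum_xM(x)u(x)^2$. By Lemma~\ref{l:norm}, $u\in L^2$ if and only if $\sum_n4^{-n}u(x_n)^2<\infty$. This holds for $\lambda<2$ and fails for $\lambda>2$. Theorem~\ref{t:krein} and Lemma~\ref{l:adjoint} finish the proof.
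\end{proof}

\section*{Notes and remarks}
The theorem of Glazman, Povzner and Wienholtz says that semibounded Schr\"odinger operators on $\IR^n$ with regular potentials are essentially self-adjoint. For graphs which are complete in an intrinsic metric see \cite{S,KMN}. The step (ii)$\Rightarrow$(iii) in Theorem~\ref{t:gpw} is the classical argument. For locally finite graphs, the sufficiency of weak completeness can also be deduced from those results, by conjugating with a Schur test function. What Theorem~\ref{t:gpw} adds is the necessity, and the sufficiency without local finiteness or bounds on the degree. The step (i)$\Rightarrow$(v) reproves one direction of the extremal length criterion for recurrence, for which see \cite{LP,KLS}. The step (v)$\Rightarrow$(ii) follows the usual proof of the minimax theorem.

We do not obtain a necessary and sufficient geometric condition for the essential self-adjointness of one given Laplacian. By Theorem~\ref{t:unstable}, any such condition has to be sensitive to changes of the lengths by factors arbitrarily close to $1$.

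\backmatter
\end{document}
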